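\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{nt}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cons}{Corollary}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\nm}{Nm}
\newcommand{\oo}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dz}{\mathbb Z}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\veps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\fs}[2]{f_*(#1,#2)_{x,C}}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf Proof}#1.\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}
\title{A short construction of direct images for symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Consider a smooth surface $X$ fibred over a smooth curve $S$ by a morphism
$f$, the ground field $k$ being of characteristic $0$. A point $x$ on a curve
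$C\subset X$ determines a 2-dimensional local field $K_{x,C}$, and the point
$s=f(x)$ determines a local field $K_s=k((\tau))$. The main theorem of
D.~V.~Osipov's paper \cite[theorems 1 and 2]{O} provides a symbol
$K_{x,C}^*\times K_{x,C}^*\to K_s^*$ which is adjoint to $f^*$ both for tame
symbols and for residues, and gives explicit formulas for it. We give a short
proof of this theorem.

The idea is to use the two adjunction identities as the definition. An element
of $k((\tau))^*$ is determined by its tame symbol with $\tau$ and by its
residue pairings with $1,\tau^{-1},\tau^{-2},\dots$. These values can be
prescribed freely, except that the pairing with $1$ must be an integer. So we put
$$
\fs{\ph}{\ps}=c\,(-\tau)^{a_0}\exp\sum_{n\ge1}\frac{a_n\tau^n}{n},
$$
where
$$
c=\nm_{k(x)/k}(\ph,\ps,\tau)_{K_{x,C}},\qquad
a_n=\tr_{k(x)/k}\res\Bigl(\tau^{-n}\,\frac{d\ph}{\ph}\wedge\frac{d\ps}{\ps}\Bigr).
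$$
It remains to test the identities on functions regular at $s$, and there both
of them only say that the valuation of this element is $a_0$. The argument is
the same whether or not $C$ is a fibre.

The first section contains the two local facts that we need, one in dimension~1
and one in dimension~2. (See propositions~\ref{p1} and~\ref{p2}.)

In the second section we obtain the direct image and its uniqueness.
(See theorem~\ref{t1} and corollary~\ref{c1}.) We also deduce the relative
reciprocity laws and read off the explicit formulas.
(See corollaries~\ref{c3}, \ref{c4} and theorem~\ref{t2}.)

When $C$ is a fibre, the symbol is the inverse of K.~Kato's residue
homomorphism \cite{K}. That homomorphism is constructed in any characteristic
from norms and a continuity theorem in Milnor $K$-theory; see \cite{Liu} for an
account. It is closely related to the Contou-Carr\`ere symbol
\cite{CC,D,AP}, for which formulas with $\exp\res\ln$ and the links with
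tame symbols and residues are developed in \cite{OZ2,GO}. In \cite{O} the map
is first defined by two different formulas, and the identities are then verified
case by case on multiplicative generators. Our proof of existence needs none of
these constructions and no such verification.

The test elements $\tau$ and $\tau^{-n}$ come from the proof of uniqueness in
\cite[corollary 1]{O}. Our contribution is to use them to prove existence.
The auxiliary statements are known: for proposition~\ref{p1} and
lemma~\ref{l1} see \cite[ch.~II, III, V]{S}, and for proposition~\ref{p2}
see \cite{P2} and \cite[lemma 5]{O}. We prove all of them here.
Theorems~\ref{t1} and~\ref{t2} rest only on the definitions and elementary
properties of residues and Milnor symbols. Parshin's reciprocity laws are
quoted, as in \cite{O}, only for corollaries~\ref{c3} and~\ref{c4}. The
$K_2$-adelic resolution of \cite[\S\,3]{O} is a separate result, which we do
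not treat.

\section{Residues and symbols of local fields.}

All fields have characteristic $0$. For a field $L$ with a discrete valuation
$\nu_L$ we write $\oo_L$ for the valuation ring, $\bar L$ for the residue field,
and a bar for reduction. The tame symbol is
$$
(g,h)_L=\overline{(-1)^{\nu_L(g)\nu_L(h)}\,g^{\nu_L(h)}\,h^{-\nu_L(g)}}
\in\bar L^* .
$$

\subsection{Dimension 1.}

Let $L=k((\tau))$. For $h\in L^*$ and $\zeta\in L$ put
$(h;\zeta]_L=\res(\zeta\,dh/h)$. Recall that the residue is independent of the
local parameter \cite[ch.~II]{S}.

\begin{prop}\label{p1}
The formula
\begin{equation}\label{co}
h=c\,(-\tau)^{a_0}\exp\sum_{n\ge1}\frac{a_n\tau^n}{n},
\qquad c\in k^*,\quad a_0\in\dz,\quad a_1,a_2,\dots\in k,
\end{equation}
defines a group isomorphism $k^*\times\dz\times\prod_{n\ge1}k\to L^*$. Its
inverse is given by
\begin{equation}\label{inv}
c=(h,\tau)_L,\qquad a_n=(h;\tau^{-n}]_L\quad(n\ge0).
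\end{equation}
Moreover, for $\xi\in k[[\tau]]^*$ and $\zeta\in k[[\tau]]$ we have
\begin{equation}\label{reg1}
(h,\xi)_L=\xi(0)^{-a_0},\qquad (h;\zeta]_L=a_0\,\zeta(0).
\end{equation}
\end{prop}
\pf{} The first assertion holds because $\exp$ is an isomorphism of
$\tau k[[\tau]]$ onto $1+\tau k[[\tau]]$. The formulas for tame symbols follow
from the definition, since $\nu_L(h)=a_0$. The formulas for residues follow
from $dh/h=\bigl(\sum_{n\ge0}a_n\tau^n\bigr)\,d\tau/\tau$.\eop

We call $c,a_0,a_1,\dots$ the {\em coordinates} of $h$.

\subsection{Dimension 2.}

Let $K=k'((u))((t))$, so that $\oo_K=k'((u))[[t]]$ and $\bar K=k'((u))$.
The ring
$$
R=k'[[u]]+t\oo_K
$$
is local, with maximal ideal $\mm=uk'[[u]]+t\oo_K$. The image of $\vs\in R$ in
$R/\mm=k'$ is denoted by $\vs(0)$. We have
\begin{equation}\label{dec}
K^*=u^{\dz}\times t^{\dz}\times k'^*\times(1+\mm).
\end{equation}

Let $\partial_m:K^M_m(L)\to K^M_{m-1}(\bar L)$ be the boundary map of Milnor
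$K$-groups \cite{M}. We normalize it so that
$\partial_m\{\chi_1,\dots,\chi_{m-1},h\}
=\{\bar\chi_1,\dots,\bar\chi_{m-1}\}^{\nu_L(h)}$ for units $\chi_i$.
Then $\partial_2$ is the tame symbol.

\begin{defin}
For $\ph,\ps,\chi\in K^*$ and $\vs\in K$ put
$$
(\ph,\ps,\chi)_K=\bigl(\partial_2\partial_3\{\ph,\ps,\chi\}\bigr)^{-1},\qquad
(\ph,\ps;\vs]_K=\res\Bigl(\vs\,\frac{d\ph}{\ph}\wedge\frac{d\ps}{\ps}\Bigr).
$$
Here $\res$ is the coefficient of $u^{-1}t^{-1}\,du\wedge dt$ in a continuous
2-form.
\end{defin}

Both expressions are bimultiplicative in $(\ph,\ps)$ and are trivial when
$\ph+\ps=1$. The first one is also multiplicative in $\chi$ and invariant under
cyclic permutations. With $D_u=u\,\partial/\partial u$ and
$D_t=t\,\partial/\partial t$ put
$$
J(\ph,\ps)=\frac{D_u\ph}{\ph}\,\frac{D_t\ps}{\ps}
-\frac{D_t\ph}{\ph}\,\frac{D_u\ps}{\ps}.
$$
Then $(\ph,\ps;\vs]_K$ is the coefficient of $u^0t^0$ in $\vs J(\ph,\ps)$.

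\begin{prop}\label{p2}
Let $\ph,\ps\in K^*$. Put $g=(\ph,\ps)_K\in\bar K^*$ and
$\delta=\delta(\ph,\ps)=\nu_{\bar K}(g)$.
For $\chi\in\oo_K^*$ and $\vs\in\oo_K$ we have
\begin{equation}\label{red}
(\ph,\ps,\chi)_K=(g,\bar\chi)_{\bar K},\qquad
(\ph,\ps;\vs]_K=(g;\bar\vs]_{\bar K}.
\end{equation}
In particular, for $\chi\in R^*$ and $\vs\in R$ we have
\begin{equation}\label{reg2}
(\ph,\ps,\chi)_K=\chi(0)^{-\delta},\qquad (\ph,\ps;\vs]_K=\delta\,\vs(0).
\end{equation}
\end{prop}
\pf{} The equality $\partial_3\{\chi,\ph,\ps\}=\{\bar\chi,g\}$ holds by
definition when $\ph$ is a unit. Symbols $\{\ph,\ps\}$ with $\ph$ a unit
generate $K_2(K)$, so it holds always. Applying $\partial_2$ and inverting, we
get the first formula in~(\ref{red}).

Write $\ph=t^m\ph_0$ and $\ps=t^n\ps_0$ with $\ph_0,\ps_0\in\oo_K^*$, so that
$g=\pm\bar\ph_0^{\,n}\bar\ps_0^{\,-m}$. Since $D_u\oo_K\subset\oo_K$ and
$D_t\oo_K\subset t\oo_K$, the element $J(\ph,\ps)$ lies in $\oo_K$, and its
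reduction is
$$
n\,\frac{D_u\bar\ph_0}{\bar\ph_0}-m\,\frac{D_u\bar\ps_0}{\bar\ps_0}
=\frac{D_ug}{g}.
$$
This gives the second formula in~(\ref{red}). Finally, (\ref{reg2}) follows
from~(\ref{red}) and from~(\ref{reg1}) for the field $\bar K$.\eop

\section{Direct images of symbols.}

We work in the setting of \cite{O}. Thus $f:X\to S$ is smooth and projective
with connected fibres, $x\in X$ is a closed point, $s=f(x)$ and $F=f^{-1}(s)$.
After extending the ground field we may assume that $k(s)=k$. Choose a local
parameter $\tau\in k(S)$ at $s$, so that $K_s=k((\tau))$.

Let $C\ni x$ be an irreducible curve which is nonsingular at $x$, and let
$k'=k(x)$. Write $\hat\oo_{x,X}=k'[[u,t]]$, where $t=0$ is an equation of $C$.
Then $K=K_{x,C}=k'((u))((t))$, and the residue on $K$ does not depend on this
choice of $u,t$ \cite{P2}. If $C=F$, we take $t=f^*(\tau)$.

We regard $K_s$ as a subfield of $K$ by means of $f^*$. The homomorphisms
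$\hat\oo_s\to\hat\oo_{x,X}\to R$ are local, that is,
\begin{equation}\label{loc}
k[[\tau]]\subset R,\qquad \tau\in\mm .
\end{equation}
Hence for $\zeta\in k[[\tau]]$ the two meanings of $\zeta(0)$ agree.

\begin{defin}[The direct image]\label{def}
For $\ph,\ps\in K^*$ let $\fs{\ph}{\ps}$ be the element of $K_s^*$ with
coordinates
$$
c=\nm_{k'/k}(\ph,\ps,\tau)_K,\qquad
a_n=\tr_{k'/k}(\ph,\ps;\tau^{-n}]_K\quad(n\ge0).
$$
\end{defin}

Such an element exists by proposition~\ref{p1}, because (\ref{reg2}) shows that
\begin{equation}\label{a0}
a_0=[k':k]\,\delta(\ph,\ps)\in\dz .
\end{equation}

\begin{thm}\label{t1}
The map $\fs{\;}{\;}:K^*\times K^*\to K_s^*$ satisfies the identities
\begin{align}
\nm_{k'/k}(\ph,\ps,\xi)_K&=(\fs{\ph}{\ps},\xi)_{K_s},\label{A}\\
\tr_{k'/k}(\ph,\ps;\zeta]_K&=(\fs{\ph}{\ps};\zeta]_{K_s}\label{B}
\end{align}
for all $\ph,\ps\in K^*$, $\xi\in K_s^*$ and $\zeta\in K_s$.
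\end{thm}

\begin{nt}\label{br}{\em
A branch of a curve singular at $x$ also gives a field $k'((u))((t))$, now with
$k'$ finite over $k(x)$. The ring $k'[[u]]$ is the normalization of the branch,
so (\ref{loc}) still holds. Everything below applies to such a branch without
change. For a singular curve one takes the product over its branches.
}\end{nt}

We first derive the corollaries. The proofs of both theorems follow at the end
of the section.

\begin{cons}\label{c1}
Only one map satisfies (\ref{A}) and (\ref{B}). In particular, $\fs{\;}{\;}$
is independent of $\tau$.
\end{cons}
\pf{} By (\ref{inv}) these identities prescribe every coordinate.\eop

\begin{cons}\label{c2}
The map $\fs{\;}{\;}$ induces a homomorphism $K_2(K)\to K_s^*$.
\end{cons}
\pf{} Every coordinate is bimultiplicative in $(\ph,\ps)$ and is trivial when
$\ph+\ps=1$.\eop

Let $K_F$ be the completion of $k(X)$ along $F$, and let
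$K_x=k(X)\cdot\hat\oo_{x,X}$. We recall Parshin's reciprocity laws
\cite{P1,P2}; see also \cite{OZ1} and \cite[theorem 6.1]{OZ2}. They state that
\begin{equation}\label{par}
\prod\nm_{k'/k}(\ph,\ps,\chi)_{K_{x,C}}=1,\qquad
\sum\tr_{k'/k}(\ph,\ps;\vs]_{K_{x,C}}=0,
\end{equation}
with only finitely many nontrivial terms, in each of two situations:
\begin{enumerate}
\item $C=F$, the point $x$ runs over $F$, and $\ph,\ps,\chi\in K_F^*$,
$\vs\in K_F$;
\item $x$ is fixed, $C$ runs over the branches at $x$ of all curves on $X$,
and $\ph,\ps,\chi\in K_x^*$, $\vs\in K_x$.
\end{enumerate}

\begin{cons}[Reciprocity along a fibre]\label{c3}
For $\ph,\ps\in K_F^*$ the product $\prod_{x\in F}f_*(\ph,\ps)_{x,F}$
converges to $1$ in $K_s^*$.
\end{cons}
\pf{} Apply (\ref{par}) with $\chi=\tau$ and $\vs=\tau^{-n}$. For every $N$,
almost all factors have $c=1$ and $a_0=\dots=a_N=0$, and so lie in
$1+\tau^{N+1}k[[\tau]]$. Thus the product converges. All its coordinates are
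trivial by~(\ref{par}).\eop

\begin{cons}[Reciprocity around a point]\label{c4}
For $\ph,\ps\in K_x^*$ almost all factors of $\prod_{C\ni x}\fs{\ph}{\ps}$
equal $1$, and so does the product.
\end{cons}
\pf{} Along almost every branch $\ph$, $\ps$ and $\tau$ are units. Then $g=1$
in (\ref{red}), so the factor is $1$. All coordinates of the product are
trivial by~(\ref{par}).\eop

For $\vs\in K$ let $[\vs]_0\in k'((t))$ be the coefficient of $u^0$ in $\vs$.
Following \cite{O}, we write $\res_u(\vs\,du/u)=[\vs]_0$ and
$d_u\ps=(\partial\ps/\partial u)\,du$.

\begin{thm}[Explicit formulas]\label{t2}
Let $\ph,\ps\in K^*$.
\begin{enumerate}
\item For $C\ne F$ we have $\fs{\ph}{\ps}=\nm_{\bar K/K_s}(\ph,\ps)_K$, where
$\bar K=k(C)_x$.
\item For $C=F$ we have
$f_*(\ph,\ps)_{x,F}=\nm_{k'((t))/k((t))}\langle\ph,\ps\rangle$. Here
$\langle\;,\;\rangle:K^*\times K^*\to k'((t))^*$ is the bimultiplicative map
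with the following values on the factors of~(\ref{dec}):
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
\ph\,\backslash\,\ps & u & t & b & \veps_2\\ \hline
u & -1 & t & b & \exp\res_u\bigl(\ln\veps_2\,\frac{du}{u}\bigr)\\
t & t^{-1} & 1 & 1 & 1\\
a & a^{-1} & 1 & 1 & 1\\
\veps_1 & \exp\bigl(-\res_u\bigl(\ln\veps_1\,\frac{du}{u}\bigr)\bigr) & 1 & 1 &
\exp\bigl(-\res_u\bigl(\ln\veps_1\,\frac{d_u\veps_2}{\veps_2}\bigr)\bigr)
\end{array}
$$
where $a,b\in k'^*$ and $\veps_1,\veps_2\in1+\mm$.
\end{enumerate}
\end{thm}

\begin{nt}{\em
Formula (\ref{a0}) gives the valuation of $\fs{\ph}{\ps}$ directly. This is the
local equality needed in \cite[\S\,3]{O} to identify the adelic direct image
with the Gysin map $CH^2(X)\to CH^1(S)$.
}\end{nt}

The next two lemmas are used only for theorem~\ref{t2}.

\begin{lemma}\label{l1}
Let $E$ be a finite extension of $L=k((\tau))$ with residue field $k'$, and let
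$g\in E^*$. Then the coordinates of $\nm_{E/L}g$ are
$\nm_{k'/k}(g,\tau)_E$ and $\tr_{k'/k}(g;\tau^{-n}]_E$, $n\ge0$.
\end{lemma}
\pf{} We use the identity $\nm\circ\exp=\exp\circ\tr$, which is clear on
taking the product of conjugates. Let $L'=k'((\tau))\subset E$. By this
identity and (\ref{co}), the map $\nm_{L'/L}$ acts on the coordinate $c$ as
$\nm_{k'/k}$ and on each $a_n$ as $\tr_{k'/k}$. So it suffices to treat $E/L'$.

Let $e=[E:L']$. Principal units have $e$-th roots, so $E=k'((w))$ for a
parameter $w$ with $\tau=bw^e$, $b\in k'^*$. The norm of $w$ is
$(-1)^e(-\tau)/b$. The trace of $w^i$ is $e(\tau/b)^{i/e}$ if $e$ divides $i$,
and is $0$ otherwise. Hence for $g=aw^m\exp\sum_{i\ge1}g_iw^i$ we get
$$
\nm_{E/L'}g=(-1)^{em}a^eb^{-m}\,(-\tau)^m\exp\sum_{n\ge1}e\,g_{en}b^{-n}\tau^n .
$$
Its coordinates are $(-1)^{em}a^eb^{-m}=(g,\tau)_E$, then $m=(g;1]_E$, and
$en\,g_{en}b^{-n}=(g;\tau^{-n}]_E$ for $n\ge1$.\eop

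\begin{lemma}\label{l2}
For $\veps\in1+\mm$ the series $\ln\veps$ converges to an element of $\mm$, and
$D\ln\veps=D\veps/\veps$ for $D=D_u,D_t$.
\end{lemma}
\pf{} Convergence in $\oo_K$ means convergence of the coefficient of each $t^j$
in $k'((u))$. Write $\veps=1+y$ and $y=y_0+y_1$ with $y_0\in uk'[[u]]$,
$y_1\in t\oo_K$. Modulo $t^{j+1}$ we have
$y^n\equiv\sum_{i\le j}\binom ni y_0^{n-i}y_1^i$, so $y^n\to0$. Thus
$\ln\veps$ converges, and its reduction $\ln(1+y_0)$ lies in $uk'[[u]]$.
Convergence is preserved by $D$ and by multiplication by a fixed element of
$\oo_K$. So we may differentiate term by term and sum the geometric series.\eop

\pf{ of theorem~\ref{t1}} Put $h=\fs{\ph}{\ps}$. Both sides of (\ref{A}) are
multiplicative in $\xi$, and both sides of (\ref{B}) are $k$-linear in $\zeta$.
Moreover,
$$
K_s^*=\tau^{\dz}\times k[[\tau]]^*,\qquad
K_s=k[[\tau]]\oplus\bigoplus_{n\ge1}k\,\tau^{-n}.
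$$
For $\xi=\tau$ and $\zeta=\tau^{-n}$ the identities hold by
definition~\ref{def} and~(\ref{inv}). Let $\xi\in k[[\tau]]^*$ and
$\zeta\in k[[\tau]]$. By (\ref{loc}) we may apply (\ref{reg2}). Together with
(\ref{a0}) and (\ref{reg1}) it gives
\begin{align*}
\nm_{k'/k}(\ph,\ps,\xi)_K&=\xi(0)^{-[k':k]\delta}=\xi(0)^{-a_0}=(h,\xi)_{K_s},\\
\tr_{k'/k}(\ph,\ps;\zeta]_K&=[k':k]\,\delta\,\zeta(0)=a_0\,\zeta(0)=(h;\zeta]_{K_s}.
\end{align*}
The theorem is proved.\eop

\pf{ of theorem~\ref{t2}}

1. If $C\ne F$, then $\tau\in\oo_K^*$, and reduction makes $\bar K$ a finite
extension of $K_s$. Let $g=(\ph,\ps)_K$. By (\ref{red}) the coordinates of
$\fs{\ph}{\ps}$ are $\nm_{k'/k}(g,\tau)_{\bar K}$ and
$\tr_{k'/k}(g;\tau^{-n}]_{\bar K}$. By lemma~\ref{l1} these are the coordinates
of $\nm_{\bar K/K_s}g$.

\smallskip
2. Let $C=F$, so that $\tau=t$. Define $\langle\ph,\ps\rangle\in k'((t))^*$ by
definition~\ref{def} with $k'$ in place of $k$. Its coordinates are given by
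$$
c=(\ph,\ps,t)_K=(\ps,t,\ph)_K,\qquad \sum_{n\ge0}a_nt^n=[J(\ph,\ps)]_0 .
$$
Its norm is $f_*(\ph,\ps)_{x,F}$ by lemma~\ref{l1}. As in corollary~\ref{c2},
the map $\langle\;,\;\rangle$ factors through $K_2(K)$. Hence it is
skew-symmetric and $\langle\ph,\ph\rangle=\langle-1,\ph\rangle$. It remains to
compute the table.

{\em The row $a$.} Here $J=0$, and $c=a^{-\delta(\ps,t)}$ by (\ref{reg2}). The
number $\delta(\ps,t)$ is the exponent of $u$ in the decomposition (\ref{dec})
of $\ps$. This gives the row, and also
$\langle u,u\rangle=\langle-1,u\rangle=-1$ and
$\langle t,t\rangle=\langle-1,t\rangle=1$.

{\em The row $\veps_1$.} Here $c=1$ by (\ref{reg2}). Put $\lambda=\ln\veps_1$,
$p=D_u\ps/\ps$ and $q=D_t\ps/\ps$. Since $D_uq=D_tp$, lemma~\ref{l2} gives
$$
J(\veps_1,\ps)=q\,D_u\lambda-p\,D_t\lambda=D_u(\lambda q)-D_t(\lambda p).
$$
(This identity also underlies the proof of \cite[lemma 6]{O}.) The image of
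$D_u$ has no terms with $u^0$, so $[J(\veps_1,\ps)]_0=-D_t[\lambda p]_0$.
By (\ref{dec}) and $D_uR\subset R$ we have $p\in R$. Hence $\lambda p\in\mm$ and
$[\lambda p]_0\in tk'[[t]]$. Now (\ref{co}) gives, for every $\ps\in K^*$,
$$
\langle\veps_1,\ps\rangle=\exp\bigl(-[\lambda p]_0\bigr)
=\exp\Bigl(-\res_u\Bigl(\ln\veps_1\,\frac{d_u\ps}{\ps}\Bigr)\Bigr).
$$

{\em The entry $\langle u,t\rangle$.} Here $J=1$, and
$c=(u,t,t)_K=(u,t,-1)_K=-1$ by (\ref{reg2}). So
$\langle u,t\rangle=(-1)(-t)=t$.

The other entries follow by skew-symmetry. The theorem is proved.\eop

\end{document}
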